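\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Jo}{J_{\rm obs}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Likelihood of CP Violation at Fixed Quark Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Jarlskog's invariant $J$ for random quark mass matrices with all six masses held at their observed values. We find its entire distribution in closed form for a strong hierarchy, and prove bounds which hold at the physical masses. The observed $J$ has been regarded as typical of the Gaussian measure of Gibbons, Gielen, Pope and Turok. At fixed masses, however, that measure gives so large a value with probability below $3\times10^{-5}$. We then show that a weight linear in the masses, with no additional parameters, does make the observed value typical. The probability of a smaller $|J|$ is $0.28$ at leading order, and provably lies between $0.21$ and $0.58$.
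\end{abstract}

\maketitle

\section{Introduction}

With three families, the standard model has room for one CP-violating phase in the Cabibbo-Kobayashi-Maskawa (CKM) matrix \cite{km}, but it does not say how large the effect should be. Jarlskog's invariant \cite{jarlskog} can reach $0.096$, whereas the measured value is $\Jo\approx3.08\times10^{-5}$. A Haar-random CKM matrix gives so small a value with probability below $10^{-3}$ \cite{dz}. One would like to know whether this is a separate puzzle or a consequence of the quark mass hierarchy.

Gibbons, Gielen, Pope and Turok (GGPT) argued for the second answer \cite{ggpt,long}. They fitted a Gaussian measure on Hermitian mass matrices to the masses, and estimated $\av{J^2}^{1/2}\approx7\times10^{-5}$. For complex matrices, Gielen \cite{gielen} found instead that $|J|\lesssim10^{-7}$ is expected. Both conclusions rest on an approximation to a single moment, in an ensemble whose masses fluctuate widely.

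In this Letter we condition on the masses and obtain the whole distribution of $J$. Both Gaussian measures then predict too little CP violation. We construct a measure for which the conclusion proposed by GGPT, that $\Jo$ is typical given the masses, can be proved.

Let $m$ and $m'$ be the up-type and down-type mass matrices. Primes will always denote the down sector. For $p=1$ or $2$, write
\begin{equation}
H=(mm^\dagger)^{p/2}=U^\dagger DU,\quad D={\rm diag}(h_1,h_2,h_3),
\end{equation}
with $(h_1,h_2,h_3)=(m_t^p,m_c^p,m_u^p)$. The CKM matrix is $V=UU'^\dagger$, and
\begin{equation}
|J|=|{\rm Im}(V_{tb}V_{ud}\bar V_{td}\bar V_{ub})|.
\end{equation}
We consider the measures
\begin{equation}
dm\,dm'\,e^{-\Tr(AH)-\Tr(A'H')},\label{measure}
\end{equation}
where, following GGPT, $A={\rm diag}(a_1,a_2,a_3)$ with $0<a_1<a_2<a_3$, and similarly for $A'$. Here $dm$ is the flat measure on
\begin{itemize}
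\item[(a)] Hermitian matrices, with $p=2$;
\item[(b)] complex matrices, with $p=2$;
\item[(c)] positive Hermitian matrices, with $p=1$;
\item[(d)] complex matrices, with $p=1$.
\end{itemize}
Cases (a) and (b) are those of \cite{ggpt} and \cite{gielen}, and (c) is included for comparison. Our proposal is (d). It allows arbitrary Yukawa couplings and is invariant under all unitary rotations of the right-handed quarks. It has maximal entropy for a given mean of $(mm^\dagger)^{1/2}$, just as (b) does for a given mean of $mm^\dagger$.

\section{Calculating the Conditional Measure}

In each case $dm$ is invariant under unitary conjugation. At fixed masses, $U$ therefore has density proportional to $\exp[-\Tr(AU^\dagger DU)]$ with respect to Haar measure, whether or not $m$ is Hermitian.

We use the standard complex coordinates on the flag manifold \cite{picken,long}. Up to row phases, almost every $U$ arises by orthonormalizing, from the top down, the rows of
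\begin{equation}
N=\begin{pmatrix}1&n_{12}&n_{13}\\0&1&n_{23}\\0&0&1\end{pmatrix}.
\end{equation}
With the abbreviation $n_{31}=n_{12}n_{23}-n_{13}$, the first and third rows of $U$ are
\begin{equation}
\frac{(1,n_{12},n_{13})}{\sqrt{G_1}},\qquad
\frac{(\bar n_{31},-\bar n_{23},1)}{\sqrt{G_2}},\label{rows}
\end{equation}
where $G_1=1+|n_{12}|^2+|n_{13}|^2$ and $G_2=1+|n_{23}|^2+|n_{31}|^2$. Under Haar measure the first row has distribution $2\,d^2n_{12}d^2n_{13}/(\pi^2G_1^3)$. Given the first, the third has distribution $G_1d^2n_{23}/(\pi G_2^2)$.

For $i<j$, define
\begin{equation}
h_{ij}=h_i-h_j,\quad a_{ji}=a_j-a_i,\quad v_{ij}=\frac1{h_{ij}a_{ji}}.
\end{equation}
Eliminating the second row by unitarity gives $\Tr(AH)=\sum_ia_ih_i+S$, with
\begin{align}
S={}&\frac{h_{12}}{G_1}\left(a_{21}|n_{12}|^2+a_{31}|n_{13}|^2\right)\nonumber\\
&+\frac{h_{23}}{G_2}\left(a_{32}|n_{23}|^2+a_{31}|n_{31}|^2\right).\label{S}
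\end{align}
The Harish-Chandra--Itzykson--Zuber formula \cite{hciz} states that
\begin{equation}
\int dU\,e^{-S}=2v_{12}v_{13}v_{23}\,\Pi,\quad
\Pi=\sum_P{\rm sgn}(P)\,e^{-S(P)},\label{hc}
\end{equation}
where $P$ runs over permutation matrices. At the transpositions, $S=1/v_{ij}$. At the two cyclic permutations, $S$ lies between $\max(1/v_{12},1/v_{23})$ and $1/v_{13}$. Hence
\begin{equation}
1-e^{-1/v_{12}}-e^{-1/v_{23}}\le\Pi\le1.\label{Pi}
\end{equation}
The exact density of $(n_{12},n_{13},n_{23})$ at fixed masses is thus
\begin{equation}
q=\frac{e^{-S}}{\pi^3v_{12}v_{13}v_{23}\,\Pi\,G_1^2G_2^2}.\label{q}
\end{equation}

To fix $A$ we need the distribution of the masses. Let $\Delta(h)=h_{12}h_{13}h_{23}$. The eigenvalue Jacobian of $dm$ is $\Delta(h)^2$ in cases (b) and (c), and $h_1h_2h_3\,\Delta(h^2)^2$ in case (d). By (\ref{hc}), integrating over $U$ multiplies it by $\Pi\,e^{-\sum a_ih_i}/\Delta(h)$. In case (a) the entries $m_{ij}$, $i\le j$, are independent Gaussians of variance $1/(a_i+a_j)$. For $a_1\ll a_2\ll a_3$, the coefficients of the characteristic polynomial are then dominated by $m_{11}$, $m_{11}m_{22}$ and $m_{11}m_{22}m_{33}$, so that $h_i\simeq m_{ii}^2$. In all four cases the $a_ih_i$ become independent Gamma variables in this limit, with densities proportional to $x^{k_i-1}e^{-x}$, where
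\begin{equation}
(k_1,k_2,k_3)=\begin{cases}(\frac12,\frac12,\frac12)&\text{(a)},\\
(3,2,1)&\text{(b), (c)},\\(8,5,2)&\text{(d)}.\end{cases}\label{k}
\end{equation}
We match the means of these distributions to the observed values by setting
\begin{equation}
a_i=k_i/h_i^{\rm obs},\qquad a'_i=k_i/h_i'^{\,\rm obs}.\label{cal}
\end{equation}
No free parameter remains.

In place of our $k_1$, Refs.~\cite{ggpt} and \cite{gielen} find $3/2$ and $4$. These values conflict with the exact identities $\av{\Tr H}=\sum_{ij}(a_i+a_j)^{-1}$ for (a) and $\av{\Tr H}=3\sum_ia_i^{-1}$ for (b). They result from omitting the factor $1/h_1$ produced by the integral over the 1--3 angle. Our bound on the Gaussian measure will cover the parameters of GGPT as well as (\ref{cal}).

Now let $g$ be the density of three independent, centered complex Gaussians with $\av{|n_{ij}|^2}=v_{ij}$. Inserting $\Pi\le1$ and $1\le G_k\le e^{G_k-1}$ in (\ref{q}) gives
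\begin{equation}
q\ge g\,e^{-\Phi},\quad \Phi=\Phi_0-2B\,{\rm Re}(n_{12}n_{23}\bar n_{13}),\label{lower}
\end{equation}
where $B=2+h_{23}a_{31}$ and
\begin{equation}
\Phi_0=2|n_{12}|^2+2|n_{23}|^2+4|n_{13}|^2+B|n_{12}n_{23}|^2.
\end{equation}
The probabilities which $q$ and $g$ assign to any event differ by at most $\int\max(g-q,0)\le\av{\max(\Phi,0)}_g\le\varepsilon$, where
\begin{align}
\varepsilon&=\phi+\tfrac12B\sqrt{v_{12}v_{13}v_{23}},\label{eps}\\
\phi&=\av{\Phi_0}_g=2v_{12}+2v_{23}+4v_{13}+Bv_{12}v_{23}.\nonumber
\end{align}
Here we used $\av{|{\rm Re}(z_1z_2\bar z_3)|}=\sqrt\pi/4<1/2$ for unit Gaussians. The error $\varepsilon$ is of first order in the ratios $h_{i+1}/h_i$.

These coordinates also give a short exact expression for $J$. The 12, 23 and 13 entries of $N'N^{-1}$ are
\begin{gather}
\xi=n'_{12}-n_{12},\qquad\eta=n'_{23}-n_{23},\nonumber\\
\zeta=n'_{13}-n_{13}-\xi n_{23}.
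\end{gather}
From (\ref{rows}), $\bar V_{ub}=\zeta/\sqrt{G_2G'_1}$ and $V_{td}=(\xi\eta-\zeta)/\sqrt{G_1G'_2}$. Multiplying by $V_{tb}V_{ud}$, we find
\begin{equation}
|J|=\frac{\left|{\rm Im}\left[(1+\rho)\,\zeta\,(\bar\xi\bar\eta-\bar\zeta)\right]\right|}{G_1G_2G'_1G'_2},\label{Jexact}
\end{equation}
where
\begin{align}
1+\rho={}&(1+n_{12}\bar n'_{12}+n_{13}\bar n'_{13})\nonumber\\
&\times(1+\bar n_{23}n'_{23}+\bar n_{31}n'_{31}).
\end{align}

\section{Results}

We first take the hierarchical limit. By this we mean that the down-type ratios $h'_{i+1}/h'_i$ tend to zero and the corresponding up-type ratios are no larger. By (\ref{eps}) we may then replace $qq'$ by $gg'$. In (\ref{Jexact}), $\rho\to0$ and the denominator tends to one, which leaves $J_0={\rm Im}(\zeta\bar\xi\bar\eta)$.

The distribution of $J_0$ under $gg'$ can be found exactly. Let $s_{ij}=v_{ij}+v'_{ij}$ and write $n_{23}=\omega-(v_{23}/s_{23})\eta$. The Gaussian $\omega$ is independent of $\eta$ and has variance $v_{23}v'_{23}/s_{23}$. The part of $\zeta$ proportional to $\xi\eta$ drops out, so
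\begin{equation}
J_0={\rm Im}\left[(n'_{13}-n_{13}-\xi\omega)\,\bar\xi\bar\eta\right].
\end{equation}
At fixed $|\xi|^2=s_{12}t$, this equals $\sqrt{\alpha t+\beta t^2}\;{\rm Im}(z_1\bar z_2)$, with $z_1,z_2$ independent unit Gaussians and
\begin{equation}
\alpha=s_{12}s_{23}s_{13},\qquad\beta=s_{12}^2v_{23}v'_{23}.
\end{equation}
The characteristic function of ${\rm Im}(z_1\bar z_2)$ is $(1+u^2/4)^{-1}$, so its modulus exceeds $x$ with probability $e^{-2x}$. Since $t$ is exponentially distributed, $|J_0|$ exceeds $j$ with probability
\begin{equation}
F(j)=\int_0^\infty dt\,\exp\left(-t-\frac{2j}{\sqrt{\alpha t+\beta t^2}}\right).\label{F}
\end{equation}

The quantities $|\zeta|^2$, $|\xi\eta|^2$ and $\sqrt\alpha$ are all of order $h'_3/h'_1$. Thus $(|J|-|J_0|)/\sqrt\alpha\to0$ in probability. The density of $|J_0|/\sqrt\alpha$ is at most $2\sqrt\pi$, and therefore
\begin{equation}
\sup_j\left|P(|J|>j)-F(j)\right|\to0.
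\end{equation}
In particular, the natural scale of $J$ is $(m_d/m_b)^p$, and $\av{J_0^2}=\alpha/2+\beta$. Setting the 1--3 angles to zero, as in \cite{ggpt,gielen}, discards $\alpha$, which is the dominant term.

For $\beta=0$, (\ref{F}) is an Abramowitz function \cite{as} of $\chi=2j/\sqrt\alpha$, which we call $F_0(\chi)$. Its Mellin transform is $\Gamma(s)\Gamma(1+s/2)$, whose residues give the convergent series
\begin{align}
F_0={}&1-\sqrt\pi\chi+(0.6342-\ln\chi)\chi^2+\tfrac13\sqrt\pi\chi^3\nonumber\\
&-(0.1431-\tfrac1{12}\ln\chi)\chi^4+\dots\label{series}
\end{align}
For large $\chi$, put $t=r^2$. The exponent $r^2+\chi/r$ has its minimum at $r_0=(\chi/2)^{1/3}$ and second derivative at least $2$. Hence
\begin{equation}
F_0(\chi)\le\left(2\sqrt\pi\,r_0+e^{-r_0^2}\right)e^{-3r_0^2}.\label{tail}
\end{equation}

We use the same masses at the $Z$ scale \cite{masses} as GGPT:
\begin{align}
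(m_t,m_c,m_u)&=(171700,\ 619,\ 1.27)\ {\rm MeV},\nonumber\\
(m_b,m_s,m_d)&=(2890,\ 55,\ 2.9)\ {\rm MeV}.\label{masses}
\end{align}
Table~\ref{tab} gives the leading-order predictions, with (\ref{F}) evaluated by its series or its saddle point. The outcome is decided by the power $p$, and not by Hermiticity.

\begin{table}[b]
\caption{Leading-order distribution of $|J|$ at fixed masses.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
&$\sqrt\alpha$&$\beta/\alpha$&median&$F(\Jo)$\\\hline
(a)&$2.91\times10^{-6}$&0.0031&$7\times10^{-7}$&$3\times10^{-6}$\\
(b)&$7.29\times10^{-7}$&0.0008&$2\times10^{-7}$&$1\times10^{-15}$\\
(c)&$8.78\times10^{-4}$&0.023&$2\times10^{-4}$&0.89\\
(d)&$2.82\times10^{-4}$&0.0093&$7\times10^{-5}$&0.72
\end{tabular}
\end{ruledtabular}
\end{table}

A limit law does not control a far tail at finite masses, and $m_d/m_s$ is not very small. We therefore prove our two main conclusions without taking any limit.

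{\it The Gaussian weight.} For (a) and (b), the masses (\ref{masses}) give
\begin{align}
v_{12}&\le2.6\times10^{-5},&v'_{12}&\le7.25\times10^{-4},\nonumber\\
v_{23}&\le8.42\times10^{-6},&v'_{23}&\le5.6\times10^{-3},\label{vg}\\
v_{13}&\le1.1\times10^{-10},&v'_{13}&\le2.02\times10^{-6}.\nonumber
\end{align}
The same holds for the parameters of GGPT, which correspond to $a_ih_i=(\frac32,\frac12,\frac12)$ and $a'_ih'_i\approx(\frac32,1,\frac58)$. By (\ref{Pi}), $\Pi\Pi'>1-10^{-70}$.

Applying (\ref{hc}) to $A/5$ shows that $\av{e^{4S/5}}\le5^3/\Pi$. By Markov's inequality,
\begin{equation}
P(S+S'>30)\le\frac{5^6e^{-24}}{\Pi\Pi'}<6\times10^{-7}.
\end{equation}
Now suppose $S+S'\le30$. Equation (\ref{S}) implies $1/G_1\ge1-30v_{12}$ and $1/G_2\ge1-30v_{23}$. Substituting these back gives $S\ge\sum_{i<j}|n_{ij}|^2/\hat v_{ij}$, where
\begin{gather}
\hat v_{12}=\frac{v_{12}}{1-30v_{12}},\qquad\hat v_{23}=\frac{v_{23}}{1-30v_{23}},\nonumber\\
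\hat v_{13}=\frac{h_{13}}{h_{12}}\,\frac{v_{13}}{1-30v_{12}},
\end{gather}
and likewise for $S'$. Let hats denote quantities formed from these variances. In this region (\ref{q}) gives $qq'\le1.26\,\hat g\hat g'$, the constant being a bound on the product of the six ratios $\hat v/v$ divided by $\Pi\Pi'$.

The six terms $|n|^2/\hat v$ sum to at most $30$, so the Cauchy-Schwarz inequality gives
\begin{align}
|\xi\eta|&\le15\sqrt{\hat s_{12}\hat s_{23}}<0.035,\nonumber\\
|\zeta|&\le\sqrt{30\hat s_{13}}+15\sqrt{\hat s_{12}\hat v_{23}}<0.0091.
\end{align}
In the same way $\sum_{i<j}|n_{ij}n'_{ij}|\le15\max(\hat v_{ij}\hat v'_{ij})^{1/2}<0.0036$ and $|n_{31}n'_{31}|<2\times10^{-5}$, whence $|\rho|<0.0037$. Equation (\ref{Jexact}) then gives
\begin{equation}
|J|\le|J_0|+|\rho\zeta|(|\xi\eta|+|\zeta|)<|J_0|+1.5\times10^{-6}.
\end{equation}

It remains to bound $\hat F(2.93\times10^{-5})$, where $\hat\alpha<1.07\times10^{-11}$ and $\hat\beta<3.4\times10^{-14}$. The range $t>16$ in (\ref{F}) contributes at most $e^{-16}$. For $t\le16$ we use $\hat\beta t^2\le16\hat\beta t$, so this range contributes at most $F_0(17.4)$. By (\ref{tail}) that is less than $2.26\times10^{-5}$. Altogether,
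\begin{align}
P(|J|\ge\Jo)&<1.26\,(2.26\times10^{-5}+e^{-16})+6\times10^{-7}\nonumber\\
&<3\times10^{-5}.\label{nogo}
\end{align}

{\it The linear weight.} For (d), the masses (\ref{masses}) give
\begin{align}
v_{12}&=7.278\times10^{-4},&v'_{12}&=4.002\times10^{-3},\nonumber\\
v_{23}&=1.033\times10^{-3},&v'_{23}&=3.206\times10^{-2},\\
v_{13}&=3.698\times10^{-6},&v'_{13}&=5.043\times10^{-4},\nonumber
\end{align}
with $\varepsilon<0.006$, $\varepsilon'<0.084$ and $\phi'<0.079$. We replace $q$ by $g$ in the up sector, which changes any probability by at most $\varepsilon$. We also give the rows of $U$ independent uniform phases, which does not affect $J$.

At fixed $U$, the matrix $W=V^\dagger$ has Haar density proportional to $\exp[-\Tr(UA'U^\dagger K)]$, where $K=W^\dagger D'W$. The normalization is independent of $U$. By Jensen's inequality, averaging the exponent over $U$ gives a lower bound on the density of $W$. Because of the random phases,
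\begin{equation}
\av{UA'U^\dagger}=A'+{\rm diag}(\delta_1,\ \delta_3-\delta_1,\ -\delta_3),
\end{equation}
and (\ref{rows}) shows that
\begin{align}
0\le\delta_1&\le a'_{21}v_{12}+a'_{31}v_{13},\nonumber\\
0\le\delta_3&\le a'_{32}v_{23}+a'_{31}(v_{13}+v_{12}v_{23}).
\end{align}
We also have $K_{11}-K_{22}\le h'_{13}$ and $K_{22}-K_{33}\le h'_{23}+h'_{12}|W_{12}|^2$. For the rest of this argument, let $n_{ij}$ be the coordinates of $W$ itself. Their density is at least
\begin{equation}
q'(n)\,e^{-c_0-c_1|n_{12}|^2},\label{jensen}
\end{equation}
where $c_0=\delta_1h'_{13}+\delta_3h'_{23}<0.225$, and $c_1=\delta_3h'_{12}$ satisfies $c_1v'_{12}<0.008$.

Equation (\ref{Jexact}) with $U=1$ gives $|J|=|J_1|/(G_1G_2)$, where $J_1={\rm Im}(n_{13}\bar n_{12}\bar n_{23})$. So the event $E=\{|J_1|\le\Jo\}$ implies $|J|\le\Jo$. Its probability under $g'$ is $1-F_0(\chi_1)$, with
\begin{equation}
\chi_1=2\Jo/\sqrt{v'_{12}v'_{13}v'_{23}}=0.2422.
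\end{equation}
By (\ref{series}) this probability exceeds $0.30$.

We now insert (\ref{lower}) in (\ref{jensen}) and apply Jensen's inequality to $g'$ conditioned on $E$. The cubic term in $\Phi'$ averages to zero, since $E$ is invariant under $n_{13}\to-n_{13}$. The remaining terms, $\Phi'_0+c_1|n_{12}|^2$, increase with each $|n_{ij}|$, while at fixed phases the indicator of $E$ decreases. An increasing and a decreasing function of independent variables have non-positive covariance \cite{harris}. Conditioning on $E$ therefore cannot raise the mean of these terms, and
\begin{equation}
P(|J|\le\Jo)>0.30\,e^{-c_0-c_1v'_{12}-\phi'}-\varepsilon>0.21.
\end{equation}

For the other side, all three inequalities $|n_{ij}|^2\le5v'_{ij}$ hold under $g'$ except with probability at most $3e^{-5}<0.021$. When they hold, $G_1<1.023$ and $G_2<1.172$, so $G_1G_2<1.2$. Moreover $F_0(1.2\chi_1)>0.65$. Replacing $q'$ by $g'$ in (\ref{jensen}) at a cost $\varepsilon'$, and using $e^{-x}\ge1-x$, we obtain
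\begin{align}
P(|J|>\Jo)&>e^{-c_0}(0.65-0.021-c_1v'_{12}-\varepsilon')-\varepsilon\nonumber\\
&>0.42.
\end{align}
Thus, for the measure (d) at the physical masses,
\begin{equation}
0.21<P(|J|\le\Jo)<0.58.\label{main}
\end{equation}
The observed value lies in the central part of the distribution.

The remaining results are at leading order in the hierarchy. The contrast between the two weights is insensitive to the light quark masses. Changing $m_d$ by $40\%$ in either direction leaves $F(\Jo)$ below $10^{-3}$ for (a), and between about $0.6$ and $0.8$ for (d).

We can also let the masses fluctuate, as GGPT did. Neglect the smaller up-type variances and put $h'_i=\tau_ih_i'^{\,\rm obs}$. Then $v'_{ij}$ is divided by $\tau_i$, and $J$ by $\tau_1\sqrt{\tau_2}$. By (\ref{k}), the limit law has moments
\begin{align}
\av{|J|^s}={}&\left(\frac{\alpha k_1^2k_2}{4}\right)^{s/2}\Gamma(1+s)\,\Gamma(1+s/2)\nonumber\\
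&\times\frac{\Gamma(k_1-s)\,\Gamma(k_2-s/2)}{\Gamma(k_1)\,\Gamma(k_2)}.
\end{align}
For (a) these diverge at $s=1/2$. Hence $\av{J^2}$ is governed by rare draws and does not measure the typical size of $J$. The residues give a tail $0.78y^{-1/2}-0.35y^{-1}+0.09y^{-3/2}+\dots$, with $y=j/\sqrt\alpha$, which equals $0.21$ at $\Jo$. The conclusion of GGPT thus holds for the unconditioned ensemble, but it relies on draws in which $m_b$ or $m_s$ is well below its observed value.

An intermediate choice is to fix only the mass ratios in each sector. The $\tau_i$ then equal a single Gamma variable of unit mean and shape $\sum_ik_i$, and the same calculation gives $0.05$ for (a). For (d), the probability of exceeding $\Jo$ is about $0.7$ whether the masses are fixed, free, or fixed up to scale. In the last two cases the exponential in (\ref{measure}) may be replaced by any normalizable weight $f(\Tr AH)f(\Tr A'H')$. Indeed, $\Tr AH$ is homogeneous in $m$, so $f$ enters only through a radial integral, which cancels.

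The rest of the CKM matrix is determined too. We have $U=LN$ with $L$ lower triangular and $L\to1$, so $V^\dagger=L'(N'N^{-1})L^{-1}$. For $i<j$, the entry $(N'N^{-1})_{ij}$ is of order $(h'_j/h'_i)^{1/2}$, and the triangular factors mix it only with smaller entries. Hence
\begin{equation}
(\bar V_{cb},\bar V_{us},\bar V_{ub})\simeq(\xi,\eta,\zeta).\label{ckm}
\end{equation}
For (d), the measured values $|V_{us}|=0.225$, $|V_{cb}|=0.042$ and $|V_{ub}|=0.0037$ \cite{pdg} lie at the 78th, 31st and 3rd percentiles. The first two are typical, while $|V_{ub}|$ is on the low side.

Finally, suppose there are further, heavier families, with the hierarchy continuing. Let $N_I$ be the minor of the first $k$ rows of $N$ with column set $I$, and let $G_k=\sum_{|I|=k}|N_I|^2$. Equation (\ref{q}) keeps its form, with one factor $\pi v_{ij}$ for each pair, one factor $G_k^2$ for each $k$, $\Pi\to1$, and
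\begin{equation}
S=\sum_k\frac{h_k-h_{k+1}}{G_k}\sum_{|I|=k}\Big(\sum_{i\in I}a_i-\sum_{i\le k}a_i\Big)|N_I|^2.
\end{equation}
Take $|n_{ij}|^2$ of order $v_{ij}$. A nonzero term with $I=\{i_1<\dots<i_k\}$ is then at most of order $h_{i_1}\cdots h_{i_{k-1}}/(h_1\cdots h_{k-1})$. Only $I=\{1,\dots,k-1,j\}$ survives, and it gives $|n_{kj}|^2/v_{kj}$. The rescaled density therefore converges to the Gaussian pointwise, and hence in total variation.

The light $3\times3$ block of $N'N^{-1}$ involves only the light blocks of $N$ and $N'$. The power counting which gave (\ref{k}) depends, for each quark, only on the number of lighter ones. So (\ref{ckm}) is unchanged, and ${\rm Im}(V_{us}V_{cb}\bar V_{ub}\bar V_{cs})$ still has the distribution (\ref{F}).

\section{Conclusions and Outlook}

The observed magnitude of CP violation needs no tuning beyond that of the quark masses, provided the weight on mass matrices is linear in the masses. Such a weight gives $|J|\sim m_d/m_b$, with a calculable coefficient. A Gaussian weight gives $|J|\sim(m_d/m_b)^2$, which is too small.

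The framework is that of GGPT, and we have gone beyond \cite{ggpt,long,gielen} in three respects. First, the full distribution (\ref{F}) replaces an estimate of one moment. Second, the masses are imposed exactly, and the bounds (\ref{nogo}) and (\ref{main}) involve no approximation. Third, typicality now holds for general complex mass matrices. This supplies the modified measure which \cite{gielen} concluded would be needed in left-right symmetric models.

Other work has treated different ensembles. The exact distributions of $J$ in \cite{dz} are for measures which ignore the masses. In the flavor models of \cite{ddr,hsw,gersdorff,ss} the masses are random outputs, and the comparison with data is made by simulation. Ref.~\cite{ss} also derives leading-order CKM distributions for products of random matrices. The Gaussian limit for eigenvectors has a known counterpart for real Wishart matrices \cite{ts}. The scaling of mixing angles as square roots of mass ratios, which our measure realizes statistically, goes back to \cite{gst}. We know of no earlier closed form or proven bound for the distribution of $J$ in a hierarchical ensemble conditioned on the masses.

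We chose $p=1$ with the data known, and have not derived it from a dynamical theory. Like GGPT, we assume that $A$ and $A'$ commute and are ordered alike. A theory explaining these two features should also address the rather small $|V_{ub}|$.

GGPT asked whether a fourth family might spoil the prediction for $J$, and so be constrained by it. At fixed masses we find that a hierarchically heavier family has no effect at leading order. For Dirac neutrinos, whose hierarchy may be mild, the exact expressions (\ref{q}) and (\ref{Jexact}) still apply and could be used once the absolute masses are known.

\end{document}
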